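\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of well-posedness for a stochastic neural field\\
of Fokker--Planck type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo, Roux and Solem constructed classical solutions of a nonlinear
Fokker--Planck model of noisy grid cells by solving a free boundary problem. We
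give a shorter proof of their theorem in the original variables. For a
prescribed drift, one linear Volterra equation produces a solution. The weak
maximum principle for its distribution function then yields positivity,
uniqueness, a contraction estimate on every time interval, and both uniform
bounds. Two details of the original definitions have to be amended, as we show
by counterexamples. We also include a brief proof of the nonlinear stability of
stationary states.
\end{abstract}

\section{Introduction}

Neural fields describe the activity of large networks of neurons by continuum
equations \cite{WC,A}. To study the effect of noise on networks of grid cells,
Carrillo, Holden and Solem \cite{CHS} proposed a model whose one-population
version is
\begin{equation}\label{eq:PDE}
\tau_c\,\partial_t\rho=\partial_s\Big(\sigma\,\partial_s\rho
 +\big(s-\Phi(W*\bar\rho+B(t))\big)\rho\Big),
\qquad \bar\rho(x,t)=\int_0^\infty s\,\rho(x,s,t)\,ds .
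\end{equation}
The unknown is the density of neurons with position
$x\in\T=\R^d/(L\mathbb Z)^d$ and activity $s\in\R_+=[0,\infty)$. The
convolution with the connectivity kernel $W$ acts on $x$, $\Phi$ is the
modulation function, $B$ is the external input, and $\tau_c,\sigma,L>0$. The
flux vanishes at zero activity and every position carries the same mass:
\begin{equation}\label{eq:BC}
\big(\sigma\,\partial_s\rho-\Phi(W*\bar\rho+B(t))\,\rho\big)\big|_{s=0}=0,
\qquad \int_0^\infty\rho(x,s,t)\,ds=L^{-d}.
\end{equation}
We refer to \cite{CR} for a survey of this model and of related ones.

For globally Lipschitz $\Phi$ and H\"older kernels, weak solutions were obtained
from reflected diffusions in \cite{CCS}, in the tradition of \cite{Sz}. Classical
solutions are due to Carrillo, Roux and Solem \cite[Theorem 1.5]{CRS}, and we
know of no other proof of their theorem. They turn
\eqref{eq:PDE}--\eqref{eq:BC} into a Stefan-like problem, and then into three
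coupled nonlinear integral equations for the boundary, the boundary value and
the mean. These are solved for a short time by two nested fixed point arguments,
which require estimates on differences of heat potentials along two moving
boundaries. Global existence then needs a blow-up criterion and a priori bounds
on the three unknowns.

Our starting point is that the nonlinearity sees only the mean $\bar\rho$.
Replace $\Phi(W*\bar\rho+B)$ by a given drift $b$. If $\tau_c=1$, two solutions
with the same initial condition and drifts $b_1,b_2$ satisfy
\begin{equation}\label{eq:key}
|\bar\rho_1-\bar\rho_2|(x,t)\le\int_0^t|b_1-b_2|(x,r)\,dr .
\end{equation}
This follows by shifting one distribution function past the other. The constant
does not depend on the size of the drifts, so the Picard iteration for $b$
converges on every time interval when $\Phi$ is Lipschitz. We never compare two
heat potentials, and we need no continuation argument.

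The tools are classical. Single-layer potentials are the standard way to solve
linear Robin problems \cite{F}; the heat equation with a prescribed insulated
moving boundary, which is equivalent to our linear problem, is studied in
\cite{BCS}. The comparison of shifted distribution functions is borrowed from
V\'azquez's work on the porous medium equation \cite{V}. Here it is the analytic
counterpart of driving two reflected diffusions by the same noise, as in
\cite{Sz,CCS}. We prove everything that we need from these sources.

We now fix the notion of solution. A function of $(x,s)$ is
\emph{fast-decaying} if, for each $x$ and each $n$, it is $o(s^{-n})$ as
$s\to\infty$. No uniformity in $x$ or in time is required.

\begin{definition}[Compatible initial condition]\label{def:data}
A continuous function $\rho^0\ge0$ on $\T\times\R_+$, of class $C^1$ in $s$, is
\emph{compatible} if $\rho^0$ and $\partial_s\rho^0$ are fast-decaying,
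$\int_0^\infty\rho^0(x,s)\,ds=L^{-d}$ for all $x$, and its mean $\bar\rho^0$ is
bounded on $\T$.
\end{definition}

\begin{definition}[Classical solution]\label{def:sol}
A function $\rho\ge0$ on $\T\times\R_+\times[0,T_{\max})$ is a \emph{classical
solution} if
\begin{itemize}
\item[(i)] $\rho$ is continuous, $\partial_s\rho$ is continuous on
$\{s\ge0,\,t>0\}$, and $\partial_s^2\rho$, $\partial_t\rho$ are continuous on
$\{s>0,\,t>0\}$;
\item[(ii)] $\rho$ and $\partial_s\rho$ are fast-decaying at each time;
\item[(iii)] for $t>0$, the integral $W*\bar\rho$ converges and
\eqref{eq:PDE}--\eqref{eq:BC} hold pointwise.
\end{itemize}
\end{definition}

\begin{remark}[Comparison with the definitions of \cite{CRS}]\label{rem:defs}
There are two differences. First, the boundedness of $\bar\rho^0$ is not listed
in \cite{CRS}, although it is used there, together with the boundedness of
$\rho^0$, to define the radius $m$ in the proof of Proposition 2.3. Second, the
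definition printed in \cite{CRS} also asks for a time derivative at $s=0$,
although the regularity obtained there (Theorem 2.4 and Remark 2.5) is that of
(i). Thus nothing established in \cite{CRS} is lost. Without either amendment
the theorem is false, as we show in Section \ref{sec:defs}. There we also
recover the time derivative at $s=0$ under the optimal H\"older condition
on $B$.
\end{remark}

The main result is \cite[Theorem 1.5]{CRS}. Its proof is contained in Sections
\ref{sec:linear}--\ref{sec:bounds}.

\begin{theorem}[Well-posedness and uniform bounds]\label{thm:main}
Let $\Phi$ be locally Lipschitz, $B\in C^0(\R_+)$, $W\in L^1(\T)$, and let
$\rho^0$ be compatible. Then there is exactly one maximal classical solution
with initial condition $\rho^0$. If $\Phi$ is globally Lipschitz, then
$T_{\max}=\infty$. For $x\in\T$ and $0<t<T_{\max}$,
\begin{align}
\rho(x,0,t)&\le\frac1{L^d}\sqrt{\frac2{\pi\sigma}}\,
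 \frac1{\sqrt{1-e^{-2t/\tau_c}}}
 &&\text{if }\Phi\ge0,\label{eq:bound1}\\
\bar\rho(x,t)&\le\frac{1+\sigma-\sigma e^{-2t/\tau_c}}{L^d}
 +e^{-2t/\tau_c}\int_0^\infty s^2\rho^0(x,s)\,ds
 &&\text{if }\Phi\le0.\label{eq:bound2}
\end{align}
\end{theorem}

Section \ref{sec:stab} is a complement on the stability theorem of \cite{CRS}.
Let $B$ be constant and let $\rho_\infty$ be a stationary state. Put
\[
M_\infty(x)=\int_0^\infty(s-L^d\bar\rho_\infty)^2\rho_\infty\,ds,\qquad
E(t)=\int_{\T}\int_0^\infty\frac{(\rho-\rho_\infty)^2}{\rho_\infty}\,ds\,dx .
\]
Let $\gamma$ be the largest constant such that, for all $x$,
$\gamma\int\psi^2\rho_\infty\,ds\le\int(\partial_s\psi)^2\rho_\infty\,ds$
whenever $\int\psi\rho_\infty\,ds=0$. Since $\rho_\infty(x,\cdot)$ is a Gaussian
of variance $\sigma$ restricted to a half-line, $\gamma\ge1/\sigma$ \cite{BGL}.

\begin{theorem}[Local exponential stability]\label{thm:stab}
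Let $W\in L^2(\T)$, and suppose that one of the following holds.
\begin{enumerate}
\item $\Phi$ is Lipschitz and
$\kappa:=\|\Phi'\|_\infty\|W\|_{L^2}\sup_xM_\infty^{1/2}<\sigma\gamma^{1/2}$.
\item $\Phi\in C^2(\R)$, $W$ is even, $\rho_\infty$ does not depend on $x$, and
$\Phi_0'M_\infty\hat W_k<\sigma$ for all $k\in\mathbb Z^d$, where
$\Phi_0'=\Phi'(W*\bar\rho_\infty+B)$ and
$\hat W_k=\int_{\T}W(x)e^{-2\pi ik\cdot x/L}\,dx$.
\end{enumerate}
Then there are $c,C>0$ such that, for compatible data with $E(0)$ small enough,
the solution is global and $E(t)\le Ce^{-ct}E(0)$.
\end{theorem}

Remark \ref{rem:stab} compares these hypotheses with those of
\cite[Theorem 1.6]{CRS}. Section \ref{sec:four} carries Theorem \ref{thm:main}
over to the model with four populations.

\section{Well-posedness of classical solutions}

The function $L^d\sqrt\sigma\,\rho(Lx,\sqrt\sigma s,\tau_ct)$ solves
\eqref{eq:PDE}--\eqref{eq:BC} with $L=\sigma=\tau_c=1$ and with the data
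$\Phi/\sqrt\sigma$, $\sqrt\sigma\,W(L\,\cdot)$ and $B(\tau_c\,\cdot)$. We work
in this normalisation. For a drift $b(x,t)$ and a time $T<\infty$, consider the
linear problem
\begin{equation}\label{eq:lin}
\partial_t\rho=\partial_sJ,\qquad J:=\partial_s\rho+(s-b)\rho,\qquad
J|_{s=0}=0,\qquad\rho|_{t=0}=\rho^0
\end{equation}
on $[0,T]$. The position $x$ is only a parameter here, and we often omit it. We
write $g$ and $N$ for the standard normal density and distribution function,
and set
\[
v(t)=1-e^{-2t},\qquad a(t,r)=\int_r^te^{u-t}b(u)\,du,\qquad
G(s,t,r)=\frac1{\sqrt{v(t-r)}}\;g\bigg(\frac{s-a(t,r)}{\sqrt{v(t-r)}}\bigg).
\]
Then $G(s-e^{r-t}y,t,r)$ is the Ornstein--Uhlenbeck kernel. Because $v'=2-2v$
and $\partial_ta=b-a$, it solves $\partial_t\rho=\partial_sJ$ for $s\in\R$ and
$t>r$.

\subsection{The problem with a prescribed drift}\label{sec:linear}

\begin{lemma}\label{lem:lin}
If $b\in C^0(\T\times[0,T])$, then \eqref{eq:lin} has a solution with the
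regularity of Definition \ref{def:sol}(i) such that, for each $x$ and $n$,
\begin{equation}\label{eq:decay}
\sup_{s\ge1,\ 0<t\le T}s^n\big(|\rho|+\sqrt t\,|\partial_s\rho|\big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the Banach space of functions $\mu(x,t)$ such that $\sqrt t\,\mu$
extends continuously to $\T\times[0,T]$ and vanishes at $t=0$. We look for
$\rho=P+S$, where $\mu\in X$ and
\[
P=\int_\R G(s-e^{-t}y,t,0)\,\rho^0(x,|y|)\,dy,\qquad
S=\int_0^tG(s,t,r)\,\mu(x,r)\,dr .
\]

\emph{Step 1. The free part.} By Scheff\'e's lemma, $x\mapsto\rho^0(x,\cdot)$ is
continuous in $L^1$. So for $t>0$ the function $P$ solves the equation, with
derivatives continuous in $(x,s,t)$. With $a=a(t,0)$, $v=v(t)$ and $k=0,1$,
\begin{equation}\label{eq:P}
v^{k/2}\,\partial_s^kP
=e^t\int_\R g^{(k)}(z)\,\rho^0\big(x,e^t|s-a-\sqrt v\,z|\big)\,dz .
\end{equation}
Let $(x,s,t)\to(x_0,s_0,0)$. The range $|z|>v^{-1/2}$ contributes at most
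$2v^{-1/2}\sup_{|z|>v^{-1/2}}|g^{(k)}(z)|$, which tends to $0$, and dominated
convergence applies on the remaining range. Hence $P\to\rho^0(x_0,s_0)$ and
$\sqrt t\,\partial_sP\to0$. Since $s\le C+|z|+e^t|s-a-\sqrt v\,z|$, formula
\eqref{eq:P} also gives \eqref{eq:decay} for $P$.

\emph{Step 2. The single layer.} Now write $h=t-r$, $a=a(t,r)$ and $v=v(h)$.
From $|a|\le Ch$, $h/C\le v\le2h$ and $(s-a)^2\ge s^2/2-a^2$ we get
\begin{equation}\label{eq:G}
G\le Ch^{-1/2}e^{-s^2/(8h)},\qquad
\partial_sG=\frac av\,G-\frac sv\,G,\qquad\Big|\frac av\Big|\le C .
\end{equation}
For $s>0$, the kernel and its derivatives vanish as $h\to0$. So $S$ solves the
equation there, with continuous derivatives, and it satisfies \eqref{eq:decay}.
After the substitution $r=t\theta$, the integrand of $S$ is bounded by
$C\theta^{-1/2}(1-\theta)^{-1/2}\sup_{r\le t}\sqrt r\,|\mu|$. Thus $S$ is
continuous up to $s=0$ and up to $t=0$, and it vanishes at $t=0$. The same holds
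for $\int_0^t\frac avG\mu\,dr$.

It remains to consider $\int_0^t\frac svG\mu\,dr$ as
$(x,s,t)\to(x_0,0^+,t_0)$ with $t_0>0$. The range $r<t/2$ contributes $O(s)$. On
the other range put $h=s^2u$. By \eqref{eq:G} the new integrand is bounded by
$Cu^{-3/2}e^{-1/(8u)}$, while $v/s^2\to2u$ and $a/s\to0$. The limit is therefore
\[
\mu(x_0,t_0)\int_0^\infty\frac{e^{-1/(4u)}}{4\sqrt\pi\,u^{3/2}}\,du
=\frac12\,\mu(x_0,t_0).
\]
So $\partial_sS$ is continuous up to $s=0$ for $t>0$, with boundary value
$-\frac12\mu+\int_0^t\frac av\,G(0,t,r)\mu(r)\,dr$.

\emph{Step 3. The boundary condition.} The condition $J|_{s=0}=0$ now reads
\begin{equation}\label{eq:Volterra}
\mu=\mu_0+V\mu,\qquad\mu_0=2(\partial_sP-bP)|_{s=0},\qquad
V\mu(t)=2\int_0^t\Big(\frac av-b(t)\Big)G(0,t,r)\,\mu(r)\,dr .
\end{equation}
By Steps 1 and 2, $\mu_0\in X$ and $V$ maps $X$ into $X$. The kernel of $V$ is
$O(h^{-1/2})$, and $e^{-\lambda h}\le(\lambda h)^{-1/4}$. For the norm
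$\sup e^{-\lambda t}\sqrt t\,|\mu|$ on $X$, this gives
\[
\|V\|\le C\lambda^{-1/4}\sup_{t\le T}\sqrt t\int_0^t(t-r)^{-3/4}r^{-1/2}\,dr
\le C'\lambda^{-1/4}.
\]
For large $\lambda$ we have $\|V\|<1$, and $\mu=\sum_{j\ge0}V^j\mu_0$ solves
\eqref{eq:Volterra}.
\end{proof}

\subsection{Comparison of distribution functions}\label{sec:comp}

In this subsection $x$ is fixed, and drifts are continuous on $(0,T]$ but may be
unbounded near $t=0$. Let $\rho$ solve \eqref{eq:lin} with the regularity of
Definition \ref{def:sol}(i), and let $F(s,t)=\int_0^s\rho(y,t)\,dy$. Integrate
the equation over $(\eps,s)\times(t_1,t_2)$ and let $\eps\to0$. This gives
$\partial_tF=J$, that is,
\begin{equation}\label{eq:F}
\cL_bF:=\partial_tF-\partial_s^2F-(s-b)\,\partial_sF=0,\qquad F(0,t)=0 .
\end{equation}
The Robin condition has become a Dirichlet condition, and the zeroth-order term
has disappeared.

We call $\rho$ a \emph{solution with drift $b$} if, in addition, $F(s,t)\to1$ as
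$s\to\infty$, uniformly on $[0,T]$. Then $F$ is uniformly continuous. The
solution of Lemma \ref{lem:lin} has this property, by \eqref{eq:decay} and
$F(s,t)=F(s,0)+\int_0^tJ(s,r)\,dr$. So does every non-negative solution of unit
mass, by Dini's theorem.

\begin{lemma}[Maximum principle]\label{lem:mp}
Let $0\le r<T$, and let $w$ be continuous on $\R_+\times(r,T]$, with
$w(0,t)\ge0$ and with $\cL_bw\ge0$ classically for $s>0$. Suppose that the
negative part of $w$ tends to $0$ uniformly as $s\to\infty$ and as
$t\downarrow r$. Then $w\ge0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eps>0$, the function $w+\eps t$ attains a negative
minimum at a point with $s>0$ and $r<t\le T$. At that point
$\eps\le\cL_b(w+\eps t)\le0$.
\end{proof}

\begin{lemma}[Shifted comparison]\label{lem:shift}
Let $\rho_1,\rho_2$ be solutions with drifts $b_1,b_2$. Then they are
non-negative. If $\delta\in C^1((0,T])$ satisfies $\delta\ge0$ and
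$\delta'+\delta\ge b_1-b_2$, then
\[
F_1(s+\delta(t),t)\ge F_2(s,t)\qquad\text{and}\qquad
\bar\rho_1(t)\le\bar\rho_2(t)+\delta(t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the function $w(s,t)=F_1(s+\delta(t),t)-F_2(s,t)$ satisfies
\begin{equation}\label{eq:shift}
\cL_{b_2}w=(\delta'+\delta-b_1+b_2)\,\rho_1(s+\delta,t).
\end{equation}
Lemma \ref{lem:mp}, applied to $F_1$, gives $F_1\ge0$. Next compare $\rho_1$
with itself, using $\delta=ce^{-t}$ with $c>0$. The right-hand side of
\eqref{eq:shift} vanishes, $w\ge0$ at $s=0$ and at $t=0$, and $w\to0$ at
infinity. So $w\ge0$ for every $c>0$, which means that $\rho_1\ge0$. Likewise
$\rho_2\ge0$.

In the general case we now have $\cL_{b_2}w\ge0$ and $w\ge F_1-F_2$. The last
function vanishes at $s=0$, at $t=0$ and at infinity, so $w\ge0$. The inequality
for the means follows from $\bar\rho_i=\int_0^\infty(1-F_i)\,ds$.
\end{proof}

For bounded drifts, the choice $\delta(t)=\int_0^t|b_1-b_2|\,dr$ proves
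\eqref{eq:key}. The choice $\delta=0$ shows that the drift determines the
solution, which we denote by $\rho[b]$. When $b=0$, the function $P$ is even in
$s$, so $\rho[0]=P$. This is the density of $|e^{-t}Y+\sqrt{v(t)}\,Z|$, where
$Y$ and $Z$ are independent with densities $\rho^0(x,\cdot)$ and $g$. Hence
\begin{equation}\label{eq:zero}
e^{-t}\bar\rho^0\le\bar\rho[0]\le\bar\rho^0+1,\qquad
\int_0^\infty s^2\rho[0]\,ds=v(t)+e^{-2t}\int_0^\infty s^2\rho^0\,ds .
\end{equation}

\begin{lemma}[Gaussian barriers]\label{lem:barrier}
A solution with drift $b$ satisfies, for $s\ge0$ and $0<r<t\le T$,
\[
F(s,t)\le N\bigg(\frac{s-a(t,r)}{\sqrt{v(t-r)}}\bigg),
\qquad\text{and}\qquad
F(s,t)\le2N\bigg(\frac s{\sqrt{v(t)}}\bigg)-1\quad\text{if }b\ge0 .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $H$, and put $r=0$ in the second case. In the first
case $H=\int_{-\infty}^sG$, so $\cL_bH=0$. In the second case $\cL_0H=0$, so
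$\cL_bH=b\,\partial_sH\ge0$. In both cases $H\ge0$, and $H\to1$ uniformly as
$s\to\infty$. For $0<\eta<1$ we have $F\le C\eta$ on $\{s\le\eta\}$, while on
$\{s\ge\eta\}$ we have $F\le1$ and $H\to1$ uniformly as $t\downarrow r$. So
Lemma \ref{lem:mp} applies to $H-F$.
\end{proof}

\subsection{Existence and uniqueness for the nonlinear problem}
\label{sec:nonlin}

\emph{Global existence.} Let $\Phi$ be globally Lipschitz and let $T$ be
arbitrary. For $b\in C^0(\T\times[0,T])$, set
\[
\mathcal Tb=\Phi\big(W*\bar\rho[b]+B\big).
\]
The Borel function $\bar\rho[b]$ is bounded, by \eqref{eq:key} and
\eqref{eq:zero}, and it is continuous in $t$, by \eqref{eq:decay}. Thus
$W*\bar\rho[b]$ is continuous in $t$. It is also continuous in $x$, uniformly in
$t$, because translations are continuous in $L^1$. So $\mathcal T$ maps
$C^0(\T\times[0,T])$ into itself. By \eqref{eq:key},
\begin{equation}\label{eq:Picard}
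\|(\mathcal Tb_1-\mathcal Tb_2)(t)\|_\infty
\le\Lambda\int_0^t\|(b_1-b_2)(r)\|_\infty\,dr,
\qquad\Lambda=\|\Phi'\|_\infty\|W\|_{L^1}.
\end{equation}
Hence $\mathcal T$ is a contraction for the norm
$\sup_te^{-\lambda t}\|b(t)\|_\infty$ when $\lambda>\Lambda$. The unique fixed
points for different $T$ extend one another, and $\rho[b]$ is a global classical
solution.

\medskip\noindent
\emph{Local existence.} If $\Phi$ is only locally Lipschitz, take
$n>\|W*\bar\rho^0+B(0)\|_\infty$, and solve the problem for a globally Lipschitz
function equal to $\Phi$ on $[-n,n]$. The continuous function $W*\bar\rho+B$
stays in $[-n,n]$ for a positive time. During that time $\rho$ solves the
original problem.

\medskip\noindent
\emph{Uniqueness.} Let $\rho$ be any classical solution, let $T<T_{\max}$, and
let $b=\Phi(W*\bar\rho+B)$. Definition \ref{def:sol} contains no uniform control
of $\bar\rho$, so we first prove that $\bar\rho$ is bounded on $\T\times[0,T]$.

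The drift is continuous for $t>0$, because
$b\,\partial_s\rho=\partial_s^2\rho+\partial_s(s\rho)-\partial_t\rho$ and
$\partial_s\rho(x,\cdot,t)\not\equiv0$. So Section \ref{sec:comp} applies at
every $x$. By Dini's theorem there is $R$ such that $F(x,R,t)\ge\frac12$ on
$\T\times[0,T]$. The first barrier of Lemma \ref{lem:barrier} then forces
$a(t,r)\le R$ for all $0<r<t\le T$. Fix $x$ and $t_1\in(0,T]$. On $(0,t_1]$, the
function
\[
\delta(t)=e^{t_1-t}\big(R-a(t_1,t)\big)
\]
satisfies $\delta\ge0$, $\delta'+\delta=b$ and $\delta(t_1)=R$. Comparing $\rho$
with $\rho[0]$ in Lemma \ref{lem:shift}, we obtain
$\bar\rho(x,t_1)\le\sup\bar\rho^0+1+R$.

Given two classical solutions, we may therefore assume on $[0,T]$ that their
drifts are bounded and that $\Phi$ is globally Lipschitz. By \eqref{eq:key}, the
supremum $D(t)$ of $|b_1-b_2|$ over $\T\times(0,t]$ satisfies
$D(t)\le\Lambda\int_0^tD(r)\,dr$. So $D=0$, and the two solutions coincide. The
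union of all classical solutions is then the unique maximal one. The argument
also shows that, on each $[0,T]$ with $T<T_{\max}$, this solution is one of
those built above, and so satisfies \eqref{eq:decay}.

\subsection{Uniform bounds for a modulation function of one sign}
\label{sec:bounds}

If $\Phi\ge0$, divide the second inequality of Lemma \ref{lem:barrier} by $s$
and let $s\to0$. This gives $\rho(x,0,t)\le\sqrt{2/(\pi v(t))}$, which is
\eqref{eq:bound1} after undoing the scaling.

If $\Phi\le0$, Lemma \ref{lem:shift} with $\delta=0$ shows that $F$ lies above
the distribution function of $\rho[0]$. So the second moment
$\int_0^\infty2s(1-F)\,ds$ is at most the one in \eqref{eq:zero}. In the
original variables, this says
\[
\int_0^\infty s^2\rho\,ds\le\frac\sigma{L^d}\big(1-e^{-2t/\tau_c}\big)
+e^{-2t/\tau_c}\int_0^\infty s^2\rho^0\,ds ,
\]
and \eqref{eq:bound2} follows from $s\le1+s^2$. The proof of Theorem
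\ref{thm:main} is complete.\qed

\subsection{Sharpness of the notion of solution}\label{sec:defs}

This subsection justifies Remark \ref{rem:defs} and is not used elsewhere.

\begin{example}[Non-existence for an unbounded initial mean]
Let $\varphi\in C_c^\infty((0,\infty))$ be a probability density, let
$\eps(x)=\min(1,\operatorname{dist}(x,0))$, and set
\[
\rho^0(x,s)=(1-\eps)\,\varphi(s)+\eps\,\varphi(s-\eps^{-d-1}),\qquad
\rho^0(0,s)=\varphi(s).
\]
All conditions of Definition \ref{def:data} hold except the last one, and
$\bar\rho^0\ge\eps^{-d}$ is not integrable. Take $W=1$, $B=0$ and $\Phi=\sin$. A
classical solution would have $|b|\le1$. Then \eqref{eq:key} and
\eqref{eq:zero}, which hold at each $x$ separately, would give
$\bar\rho\ge e^{-t}\bar\rho^0-t$. So $W*\bar\rho=+\infty$ at all times, a
contradiction.
\end{example}

\begin{example}[No time derivative at the boundary]\label{ex:corner}
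Take $W=0$, $\Phi(z)=z$, $\rho^0=2g$ and $B(t)=\sqrt{(t-1)_+}$. The solution is
stationary until time $1$. Move the origin of time there, so that $b=\sqrt t$.
In the proof of Lemma \ref{lem:lin} we then have $P=2g(s-a(t,0))$ with
$a(t,0)=O(t^{3/2})$, whence $\mu_0=-4g(0)\sqrt t+O(t^{3/2})$. Each application
of $V$ gains a factor $\sqrt t$, so
$\mu=\mu_0+V\mu_0+V^2\mu_0+V^3\mu=\mu_0+O(t)$. It follows that
\[
\rho(0,t)-2g(0)=-4g(0)\int_0^t\frac{\sqrt r\,dr}{\sqrt{4\pi(t-r)}}+O(t^{3/2})
=-\frac t{\sqrt2}+O(t^{3/2}).
\]
In the original time, the boundary value of the unique solution has one-sided
derivatives $0$ and $-1/\sqrt2$ at $t=1$.
\end{example}

The input in Example \ref{ex:corner} is H\"older continuous with exponent
$\frac12$. Any larger exponent removes the obstruction.

\begin{proposition}
If $B$ is locally H\"older continuous with an exponent greater than $\frac12$,
then $\partial_t\rho$ and $\partial_s^2\rho$ are continuous on
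$\T\times\R_+\times(0,T_{\max})$.
\end{proposition}

\begin{proof}
We use the linear Schauder theorem \cite[Chapter IV, Theorem 5.3]{LSU} in the
following form. Let $0<\vartheta<1$. A uniformly parabolic equation on a bounded
interval, with coefficients and source in $C^{\vartheta,\vartheta/2}$, zero
initial datum, and homogeneous Robin conditions whose coefficients are
$C^{(1+\vartheta)/2}$ in time, has a solution in
$C^{2+\vartheta,1+\vartheta/2}$. Its norm is bounded in terms of the norms of
these data.

All bounds below are uniform in $x$ and local in $s$ and in $t>0$. Since
$\partial_t\bar\rho=-\int_0^\infty J\,ds=b-\bar\rho+\rho|_{s=0}$, the mean is
Lipschitz in time. So $b$ is $C^{(1+\vartheta)/2}$ in time for some $\vartheta$.
Next, $F$ is Lipschitz in $t$ and $\rho$ is Lipschitz in $s$. Comparing $\rho$
with $(F(s+\eta,\cdot)-F(s,\cdot))/\eta$ at two times $t,t'$, with
$\eta=|t-t'|^{1/2}$, shows that $\rho$ is $\frac12$-H\"older in time. Away from
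$s=0$, the same argument applies to $\partial_s\rho$.

Let $\zeta(t)$ be a smooth cut-off vanishing near $t=0$, and let $\chi(s)$ be
one equal to $1$ near $0$ and to $0$ near $1$. On $(0,1)$, the function
$\zeta\chi\rho$ solves a Robin problem of the above type. The usual energy
estimate gives uniqueness for that problem, so $\zeta\chi\rho$ is bounded in
$C^{2+\vartheta,1+\vartheta/2}$. Continuity of the derivatives in $x$ follows
from that of $\rho$ by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Nonlinear stability of stationary states}\label{sec:stab}

We apply the quadratic functional that \cite{CHS} introduced for the linearised
equation directly to the nonlinear one. A nonlinear variant of it is used in
\cite{CRS}.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The hypotheses and $E$ are invariant under our scaling, so let
$L=\sigma=\tau_c=1$. In case 2 we make $\Phi$ globally Lipschitz by changing it
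outside a neighbourhood of $W*\bar\rho_\infty+B$. By \eqref{eq:CS} and the decay
proved below, the solution never sees this change. Let
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\rho_\infty\,ds\,dx)$,
let $b_\infty$ be the drift of $\rho_\infty$, and set
\[
h=\rho/\rho_\infty,\qquad f=h-1,\qquad\beta=b-b_\infty,\qquad
u=\bar\rho-\bar\rho_\infty=\int_0^\infty(s-\bar\rho_\infty)f\rho_\infty\,ds .
\]
Then $E=\|f\|^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|u\|_{L^2}\le\sup_xM_\infty^{1/2}\,\|f\|,\qquad
\|W*u\|_\infty\le\|W\|_{L^2}\|u\|_{L^2}.
\end{equation}

\emph{Step 1. Two identities.} Since $J=(\partial_sf-\beta h)\rho_\infty$,
\begin{equation}\label{eq:ids}
\frac12\frac d{dt}\|f\|^2=-\langle\partial_sf,\partial_sf-\beta h\rangle,\qquad
\partial_tu=-\int_0^\infty(\partial_sf-\beta h)\rho_\infty\,ds .
\end{equation}
To justify the first identity, define $\Theta_n$ by
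$\Theta_n(0)=\Theta_n'(0)=0$ and $\Theta_n''(h)=(1-h/n)_+$. Then $\Theta_n'$ is
bounded, $h^2\Theta_n''\le2\Theta_n$ and $\Theta_n\uparrow h^2/2$. By
\eqref{eq:decay} we may test the equation with $\Theta_n'(h)$ at each $x$. In
time-integrated form, this gives
\[
\frac d{dt}\int\Theta_n\,\rho_\infty\,ds
=-\int\Theta_n''\,\partial_sh\,(\partial_sh-\beta h)\rho_\infty\,ds
\le\int\Big(\beta^2\Theta_n-\tfrac12\Theta_n''(\partial_sh)^2\Big)\rho_\infty\,ds .
\]
As $\beta$ is bounded on $\T\times[0,T]$, Gr\"onwall's lemma and monotone
convergence show that $\|h\|$ is bounded and $\|\partial_sh\|^2$ is integrable
on $[0,T]$. We may then integrate the equality in $x$ and let $n\to\infty$.

\emph{Step 2. The Lyapunov functional.} Let $K=0$ in case 1 and
$Ku=\Phi_0'\,W*u$ in case 2. Put
\[
\psi=f-(s-\bar\rho_\infty)Ku,\qquad
Q=\langle\psi,f\rangle=\|f\|^2-\int_{\T}u\,Ku\,dx .
\]
The operator $K$ is self-adjoint, so \eqref{eq:ids} yields
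\begin{equation}\label{eq:Q}
\tfrac12Q'=-\langle\partial_s\psi,\partial_sf-\beta h\rangle
\le-\|\partial_s\psi\|\big(\|\partial_s\psi\|-\|\beta h-Ku\|\big).
\end{equation}
In case 1 let $\alpha=1$. In case 2, since $\hat W_k\to0$, choose
$\alpha\in(0,1)$ with $\Phi_0'M_\infty\hat W_k\le1-\alpha$ for all $k$. By
\eqref{eq:CS} and Parseval's identity, $\alpha\|f\|^2\le Q\le C\|f\|^2$. In
particular $\|\psi\|\ge\alpha\|f\|$. Since $\int\psi\rho_\infty\,ds=0$ at every
$x$, we obtain $\|\partial_s\psi\|\ge\alpha\gamma^{1/2}\|f\|$.

\emph{Step 3. Decay.} In case 1, \eqref{eq:CS} gives
$\|\beta h\|\le\kappa\|f\|(1+\|f\|)$, with $\kappa<\gamma^{1/2}$. In case 2,
\eqref{eq:CS} and Taylor's formula give, for small $\|f\|$,
\[
\|\beta h-Ku\|\le\|\beta-Ku\|_\infty+\|\beta\|_\infty\|f\|\le C\|f\|^2 .
\]
In both cases there are $\theta<1$ and $\eps>0$ such that
$\|\beta h-Ku\|\le\theta\|\partial_s\psi\|$ as long as $Q\le\eps$. Then
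\eqref{eq:Q} gives $Q'\le-cQ$. If $Q(0)<\eps$, this persists for all time, and
the theorem follows.
\end{proof}

\begin{remark}\label{rem:stab}
The second hypothesis of \cite[Theorem 1.6]{CRS} is a nonlinear inequality
required of all test functions in $L^2(\T)$. Scaling the test function to zero
gives $\Phi_0'M_\infty\hat W_k\le(1-\alpha)\sigma$, so it implies our case 2,
which is the linear stability condition of \cite{CHS}.

The first hypothesis of \cite{CRS} reads
$L^{-d/2}\kappa<\frac12\sigma\gamma^{1/2}$. The proof there is written for
$L=1$, where our case 1 improves the threshold by a factor $2$. For large $L$ the
factor $L^{-d/2}$ cannot be kept. Indeed, let $m(c)$ be the mean of the
probability density on $\R_+$ proportional to $e^{-(s-c)^2/(2\sigma)}$, and note
that $m'>0$. Take $W=1$, $B=0$, and a Lipschitz $\Phi$ equal to $m^{-1}$ near
$m(0)$. Every small $c$ gives a stationary state, so none of these is
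asymptotically stable. Yet $\kappa$ and $\gamma$ do not depend on $L$.
\end{remark}

\section{Extension to the four-population grid cell model}\label{sec:four}

In the grid cell model of \cite{CHS}, four densities $\rho^1,\dots,\rho^4$ solve
\eqref{eq:PDE}--\eqref{eq:BC} with the drifts
\[
b^j=\Phi\Big(\frac14\sum_{i=1}^4W^i*\bar\rho^{\,i}+B^j(t)\Big),\qquad
W^i\in L^1(\T),\quad B^j\in C^0(\R_+).
\]
Theorem \ref{thm:main} holds for this system as well, with the bounds valid for
each component, as stated in \cite[Section 4]{CRS}. Indeed, Lemmas
\ref{lem:lin}--\ref{lem:barrier} and the bound on $\bar\rho$ in the uniqueness
proof concern one density and its drift, whatever the origin of that drift. It
suffices to let $\mathcal T$ act on $(b^1,\dots,b^4)\in C^0(\T\times[0,T])^4$,
where \eqref{eq:Picard} holds with
$\Lambda=\|\Phi'\|_\infty\max_i\|W^i\|_{L^1}$.

\begin{thebibliography}{99}

\bibitem{A} S.-I. Amari. Dynamics of pattern formation in lateral-inhibition
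type neural fields. \emph{Biol. Cybernet.} 27 (1977), 77--87.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of
Markov Diffusion Operators}. Springer, 2014.

\bibitem{BCS} K. Burdzy, Z.-Q. Chen and J. Sylvester. The heat equation in time
dependent domains with insulated boundaries. \emph{J. Math. Anal. Appl.} 294
(2004), 581--595.

\bibitem{CCS} J. A. Carrillo, A. Clini and S. Solem. The mean field limit of
stochastic differential equation systems modelling grid cells.
arXiv:2112.06213.

\bibitem{CHS} J. A. Carrillo, H. Holden and S. Solem. Noise-driven bifurcations
in a neural field system modelling networks of grid cells. arXiv:2109.07936.

\bibitem{CR} J. A. Carrillo and P. Roux. Nonlinear partial differential
equations in neuroscience: from modelling to mathematical theory.
arXiv:2501.06015.

\bibitem{CRS} J. A. Carrillo, P. Roux and S. Solem. Well-posedness and stability
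of a stochastic neural field in the form of a partial differential equation.
arXiv:2307.08077.

\bibitem{F} A. Friedman. \emph{Partial Differential Equations of Parabolic
Type}. Prentice-Hall, 1964.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}. American
Mathematical Society, 1968.

\bibitem{Sz} A.-S. Sznitman. Nonlinear reflecting diffusion process, and the
propagation of chaos and fluctuations associated. \emph{J. Funct. Anal.} 56
(1984), 311--336.

\bibitem{V} J. L. V\'azquez. Asymptotic behaviour and propagation properties of
the one-dimensional flow of gas in a porous medium. \emph{Trans. Amer. Math.
Soc.} 277 (1983), 507--527.

\bibitem{WC} H. R. Wilson and J. D. Cowan. A mathematical theory of the
functional dynamics of cortical and thalamic nervous tissue. \emph{Kybernetik}
13 (1973), 55--80.

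\end{thebibliography}
\end{document}
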